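\documentclass[11pt]{article}
\usepackage[top=2cm,bottom=2.5cm,right=2.5cm,left=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{mathtools,amssymb,amsthm,dsfont}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\1}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\overline m}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Optimal uniform in time propagation of chaos for the conditioned Curie-Weiss model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

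\begin{abstract}
At low temperature, the magnetization of the Curie-Weiss dynamics with $n$ spins eventually leaves the well in which its mean-field limit is trapped. Journel and Le Bris showed that conditioning it to stay above a level $\eps>0$ restores propagation of chaos uniformly in time, at some rate $n^{-\alpha}$, for initial conditions away from $\eps$.

We determine the uniform in time error, up to constants depending only on the temperature, for every $n$, every level and every initial condition. The optimal rates are $n^{-1/2}$ for Lipschitz observables, $n^{-1}$ for smooth ones, and $k/n$ for the law of $k$ spins. The admissible levels form an explicit interval, which extends beyond the basin of attraction and even beyond the bottom of the opposite well. We also prove a uniform in time estimate, with a polynomial rate, for conditioned mean-field diffusions in a double-well potential, a case left open by Journel and Le Bris.
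\end{abstract}

\section{Introduction}

\subsection{About metastability and conditioning}

Propagation of chaos is the convergence, as $n\to\infty$, of the empirical measure of $n$ particles in mean-field interaction to the solution of a non-linear equation \cite{Szn91}. When this equation has several stable steady states and the particle system is ergodic, the convergence cannot be uniform in time. The limit stays in one basin of attraction, whereas the particles visit all of them on a time scale exponential in $n$.

Journel and Le Bris \cite{JLB25} proposed to discard these transitions. They kill the system when its empirical measure leaves a domain $D$, and compare the limit at time $t$ with the law of the system conditioned to be alive at time $t$. For the Curie-Weiss model, with $D$ a strict sub-domain of a basin, they obtain a bound $Cn^{-\alpha}$ valid for all times, with an unspecified $\alpha>0$.

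Three questions follow. What is the true rate? Can $D$ be the whole basin, and which domains are admissible in general? From which initial conditions may one start? The goal of this article is to answer them for the Curie-Weiss model by a single two-sided estimate.

\subsection{The Curie-Weiss model and main results}

Fix an inverse temperature $\beta>1$. The system consists of $n$ spins $X^i_t\in\{-1,1\}$, with magnetization $m^n_t=\frac1n\sum_iX^i_t$, and the $i$-th spin flips at rate $\exp(-\beta X^i_tm^n_t)$. Then $m^n$ is a birth and death chain on $E_n=\{-1,-1+\frac2n,\dots,1\}$. Writing $y^\pm=y\pm\frac2n$, its generator is
\[
\A_nf(y)=\lambda_+(y)\big(f(y^+)-f(y)\big)+\lambda_-(y)\big(f(y^-)-f(y)\big),\qquad \lambda_\pm(y)=n\frac{1\mp y}{2}e^{\pm\beta y}.
\]
Starting from $m^n_0=x$, the mean-field limit is $\om_t=\varphi_t(x)$, where $\varphi$ is the flow on $[-1,1]$ of
\[
\frac{d}{dt}\om_t=v(\om_t),\qquad v(y)=\frac2n\big(\lambda_+(y)-\lambda_-(y)\big)=2\cosh(\beta y)\big(\tanh(\beta y)-y\big).
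\]
Its equilibria are $0$ and the two stable points $m_+\in\,]0,1[$ and $m_-=-m_+$. The latter are the minimizers of the free energy
\[
I(y)=\frac{1+y}2\ln(1+y)+\frac{1-y}2\ln(1-y)-\frac{\beta y^2}{2}.
\]
For a level $\eps\in[-1,1[$ and an initial condition $x\in E_n^\eps:=E_n\cap\,]\eps,1]$, set
\[
\tau_n=\inf\{t\ge0:\ m^n_t\le\eps\},\qquad \nu^n_t=\mathcal L(m^n_t\mid\tau_n>t).
\]
The main result of \cite[Theorem 2]{JLB25} is the following. For $0<\eps<\eta<m_+$ with $\eps$ irrational, there are $C,\alpha>0$ such that $|\nu^n_t(f)-f(\om_t)|\le C(\|f\|_\infty+\|f\|_{\rm lip})n^{-\alpha}$ for all $t\ge0$ and $x\ge\eta$.

To state our results, let $\eps_n$ be the largest point of $E_n\cap[-1,\eps]$, write $[a]_+=\max(a,0)$, and define
\[
s_n(x)=\begin{cases}\min\Big(1,\dfrac1{x\sqrt n}\Big)&\text{if }x>0,\\ 1&\text{if }x\le0,\end{cases}
\qquad
q_n(\eps)=\begin{cases}\dfrac{\sqrt{1+n(1+\eps_n)}}{n}\,e^{nI(\eps_n)}&\text{if }\eps_n\le m_-,\\ 0&\text{otherwise.}\end{cases}
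\]
Recall that the Wasserstein distance $\W_1(\nu^n_t,\delta_{\om_t})$ is the supremum of $|\nu^n_t(f)-f(\om_t)|$ over $1$-Lipschitz functions $f$. We write $a\asymp b$ when $cb\le a\le Cb$ for some constants $c,C>0$.

\begin{theorem}[Exact order of the error]\label{thm:main}
For all $n\ge1$, $\eps\in[-1,1[$ and $x\in E_n^\eps$,
\[
\sup_{t\ge0}\W_1(\nu^n_t,\delta_{\om_t})\asymp\min\Big(1,\ s_n(x)+q_n(\eps)+[\eps-m_+]_+\Big),
\]
with constants depending only on $\beta$.
\end{theorem}

Let $\eps_c=\min\{y\in[-1,m_-]:\ I(y)\le0\}$, so that $\eps_c<m_-$. For fixed $\eps$, we have $q_n(\eps)\to\infty$ if $\eps<\eps_c$ and $q_n(\eps)=O(n^{-1/2})$ if $\eps=\eps_c$, while $q_n(\eps)$ is exponentially small or zero if $\eps>\eps_c$. This yields the following criterion.

\begin{corollary}\label{cor}
Fix $\eps\in[-1,1[$ and initial conditions $x_n\in E_n^\eps$. Then $\sup_t\W_1(\nu^n_t,\delta_{\om_t})\to0$ if and only if
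\[
\eps_c\le\eps\le m_+\qquad\text{and}\qquad \sqrt n\,x_n\to+\infty .
\]
In this case the supremum is of exact order $1/(x_n\sqrt n)$.
\end{corollary}

Smooth observables and finite families of spins converge faster. For $F:[-1,1]\to\R$, write $\|F\|_*=\|F'\|_\infty+\|F'\|_{\rm lip}$. Let $\mathrm B_y$ be the law on $\{-1,1\}$ with mean $y$, and let $d_{TV}$ be the $\ell^1$ distance. Let $\nu^{n,k}_t$ be the law at time $t$, given $\tau_n>t$, of $k$ spins whose labels are drawn uniformly without replacement, independently of the dynamics. For an exchangeable initial configuration, this is the conditional law of $(X^1_t,\dots,X^k_t)$.

\begin{theorem}[Weak error and chaos of the spins]\label{thm:weak}
Let $\eps_0\in\,]0,m_+[$. For all $n\ge1$, $\eps\in[-1,\eps_0]$, $x\in E_n^\eps$ and $1\le k\le n$,
\begin{align}
\sup_{t\ge0}\sup_{\|F\|_*\le1}\big|\nu^n_t(F)-F(\om_t)\big|&\asymp\min\big(1,\ s_n(x)^2+q_n(\eps)\big),\label{eq:weak}\\
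\sup_{t\ge0}d_{TV}\big(\nu^{n,k}_t,\mathrm B_{\om_t}^{\otimes k}\big)&\le Ck\big(s_n(x)^2+q_n(\eps)\big),\label{eq:spins}
\end{align}
with constants depending only on $\beta$ and $\eps_0$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item In the setting of \cite{JLB25}, the optimal exponent is thus $\alpha=1/2$, and the margin $\eta$ is unnecessary. In that setting the right-hand sides of \eqref{eq:weak} and \eqref{eq:spins} are of order $1/n$ and $k/n$. The order $k/n$ is in general attained at $t=0$, where one compares sampling with and without replacement \cite{Ehm91}.
\item The level $\eps=0$ gives the whole basin of attraction of $m_+$, but much weaker conditionings suffice. If $\beta\ge2\ln2$, then $I(-1)\le0$ and $\eps_c=-1$. It is then enough to forbid the single configuration $(-1,\dots,-1)$.
\item Informally, $q_n(\eps)$ is the rate of crossing the saddle point divided by the rate of being killed from the negative well. When it is small, trajectories which change well are removed faster than they are created.
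\end{itemize}
\end{remark}

Our last result concerns the model proposed as the next step in \cite[Section 1.3]{JLB25}. Consider in $\R^d$
\begin{equation}\label{eq:sde}
dX^i_t=-\nabla U(X^i_t)\,dt-\frac1n\sum_{j=1}^n\nabla W(X^i_t-X^j_t)\,dt+\sqrt{2\sigma}\,dB^i_t,\qquad \pi^n_t=\frac1n\sum_{i=1}^n\delta_{X^i_t},
\end{equation}
with $\sigma>0$ and independent Brownian motions $B^i$. We assume that $U,W$ are $\mathcal C^2$, that $\nabla^2W$ is bounded, that $\nabla^2U$ is bounded from below, and that for some $p>1$
\[
|\nabla U(y)|\le C(1+|y|^p),\qquad y\cdot\nabla U(y)\ge c|y|^{p+1}-C.
\]
Let $\Phi$ be the flow of the associated McKean-Vlasov equation on the Wasserstein space $(\mathcal P_2(\R^d),\W_2)$.

\begin{theorem}[Conditioned diffusions]\label{thm:diff}
Let $\rho_*$ be a steady state and $D$ an open neighborhood of $\rho_*$ such that, for some $C_0,\lambda>0$,
\begin{equation}\label{eq:stab}
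\W_2(\Phi_t\rho,\rho_*)\le C_0e^{-\lambda t}\qquad\text{for all }\rho\in D,\ t\ge0.
\end{equation}
Let $\tau_n$ be the exit time of $\pi^n$ from $D$, and let $M,\eta>0$. There exist $C,\alpha>0$ such that, for every $n$ and every deterministic initial configuration with $\int|y|^4d\pi^n_0\le M$ and $\inf_t\operatorname{dist}(\Phi_t\pi^n_0,D^c)\ge\eta$,
\[
\sup_{t\ge0}\E\big(\W_2(\pi^n_t,\Phi_t\pi^n_0)\ \big|\ \tau_n>t\big)\le Cn^{-\alpha}.
\]
\end{theorem}

Take $d=1$, $U(y)=y^4/4-y^2/2$, $W(y)=\theta y^2$ with $\theta>0$, and $\sigma$ below the critical temperature. By \cite[Proposition 1]{MR24}, \eqref{eq:stab} holds when $\rho_*$ is one of the two non-symmetric steady states and $D$ is a small ball around it. Up to a time change, this covers the example of \cite{JLB25}. For $\eta$ small, the condition on the orbit holds for all $\pi^n_0$ close enough to $\rho_*$.

\medskip
Since \cite{JLB25}, several works have studied metastable mean-field diffusions without conditioning. Propagation of chaos, or confinement near a steady state, is obtained up to exponentially long times in \cite{Mon25,CC26,Ban26}; see also \cite{DT25}. Theorem~\ref{thm:diff} has no restriction on the time horizon, and so also covers times at which the conditioning event is very unlikely. In non-metastable cases, the rates $1/n$ and $k/n$ are those of \cite{DT25} and \cite{Lac23}.

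The limit of $\nu^n_t$ as $t\to\infty$ is the quasi-stationary distribution (QSD). Sharp asymptotics for QSDs of birth and death chains are given in \cite{CCM16,HYZ26}, the Curie-Weiss model is treated in \cite{BG16}, and a cutoff for the approach to quasi-equilibrium is proved in \cite{BBL25}. For small-noise diffusions in a domain containing two wells, it is known that the QSD generically selects one of them \cite{LPN19}. This is the mechanism behind $\eps_c$. To our knowledge, none of these works gives the order of the error along the whole trajectory, or the criterion of Corollary~\ref{cor}.

\subsection{Outline}

The proof in \cite{JLB25} joins three time regimes, using a Harris theorem for the last one. Here we rely on order instead. By the total positivity of birth and death chains \cite{KM59}, $\nu^n_t$ increases stochastically with $x$ and with $\eps$. We therefore bound deviations above and below $\om_t$ separately, each time moving $x$ and $\eps$ to convenient values.

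For the upper deviations we raise $\eps$. If it stays away from $m_+$, the problem reduces to times $t\le n$, where we use the classical expansion of the error along the limiting flow (see for instance \cite{DT25}). Near $m_+$, survival becomes unlikely after a short time. We then use a Doob transform by an explicit function, chosen so that the resulting potential is monotone and can be dropped.

For the lower deviations we decrease $\eps$. Up to time $2n$ we compare with the unconditioned chain. Afterwards we compare with the QSD, whose mass in the negative well produces $q_n(\eps)$.

Theorem~\ref{thm:diff} uses no order. It rests on an induction over time blocks, close in spirit to the study of QSDs of randomly perturbed dynamical systems \cite{FS14}.

\paragraph{Future directions.}
Theorems~\ref{thm:main} and~\ref{thm:weak} leave only constants to be determined. In Theorem~\ref{thm:diff}, we claim optimality neither for $\alpha$ nor for the class of domains, and an analogue of Corollary~\ref{cor} for \eqref{eq:sde} remains open.

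\paragraph{Organization of the paper.}
Section~\ref{sec:inter} contains the comparison principle and estimates on the unconditioned chain and on the eigen-elements. Section~\ref{sec:one} proves the one-sided bounds, from which Theorems~\ref{thm:main} and~\ref{thm:weak} are deduced in Section~\ref{sec:poc}. Section~\ref{sec:diff} proves Theorem~\ref{thm:diff} and can be read independently.

\paragraph{Notations.}
The following conventions hold in Sections~\ref{sec:inter} to~\ref{sec:poc}.
\begin{itemize}
\item The constants $c,C>0$ may change from line to line. They depend only on $\beta$, and on $\eps_0$ where it appears.
\item We assume $\eps\in E_n$. Replacing $\eps$ by $\eps_n$ does not change $\tau_n$, and changes $[\eps-m_+]_+$ by at most $2/n\le2s_n(x)$.
\item We assume $n$ large. The other values of $n$ give finitely many pairs $(\eps,x)$, for which both sides of each estimate are bounded, and the quantities to be bounded from below are positive.
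\item We drop the index $n$ from $m^n$ and $\tau_n$, and write $\nu_t$ or $\nu_t^{x,\eps}$ for $\nu^n_t$.
\item $P_t$ is the semi-group of $m$, and $M_tf(x)=M^\eps_tf(x)=\E_x(f(m_t)\1_{\tau>t})$ is the killed one.
\item $\preceq$ is the stochastic order. In expressions such as $\nu_t([y-a]_+)$, the variable of integration is $y$.
\end{itemize}

\section{Some intermediate results}\label{sec:inter}

\subsection{Comparison of conditioned laws}

For non-zero measures $\rho',\rho$ on $E_n$, write $\rho'\le_{\rm lr}\rho$ if $\rho'(y)\rho(z)\ge\rho'(z)\rho(y)$ whenever $y<z$. This likelihood ratio order is preserved when both measures are multiplied by the same positive function. Summing over $y\le a<z$ shows that it implies the stochastic order of the normalized measures. In the next lemma, a level $\eps'<-1$ means that there is no killing.

\begin{lemma}\label{lem:order}
Let $\eps'\le\eps$, and let $\rho'\le_{\rm lr}\rho$ be supported on $E_n^{\eps'}$ and $E_n^\eps$ respectively. Then $\rho'M_t^{\eps'}\le_{\rm lr}\rho M_t^\eps$. In particular, for $x'\le x$ and $s,t\ge0$,
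\begin{equation}\label{eq:order}
\nu_t^{x',\eps'}\preceq\nu_t^{x,\eps},\qquad \nu_s^{x,\eps}P_t\preceq\nu_{s+t}^{x,\eps}\preceq\nu_t^{1,\eps}.
\end{equation}
\end{lemma}

\begin{proof}
For $N$ large, $\Pi=\mathrm{Id}+\frac tN\A_n$ is a tridiagonal stochastic matrix with diagonal entries at least $1/2$. Its $2\times2$ minors are therefore non-negative, and by the Cauchy-Binet formula $\Pi$ preserves $\le_{\rm lr}$. Multiplying the smaller measure by $\1_{y>\eps'}$ and the larger one by $\1_{y>\eps}$ also preserves this order. Alternate these two operations $N$ times and let $N\to\infty$ to get the first claim. For \eqref{eq:order}, use $\delta_{x'}\le_{\rm lr}\delta_x$ and $\nu_s\le_{\rm lr}\nu_s\le_{\rm lr}\delta_1$.
\end{proof}

\subsection{Results on the unconditioned process}

\begin{lemma}\label{lem:flow}
We have $v(y)=y(m_+-y)\chi(y)$ with $\chi\asymp1$ on $[0,1]$. There is $m_*\in\,]0,m_+[$ such that $v'\le-c$ and $v''\le-c$ on $[m_*,1]$. Moreover, for $y\in\,]0,1]$, $u\ge0$ and $j\in\{1,2\}$,
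\begin{equation}\label{eq:flow}
|\varphi_u(y)-m_+|\le\frac{Ce^{-cu}}y,\qquad |\partial_y^j\varphi_u(y)|\le C\big(y^{-j}\1_{y\le m_+/2}+e^{-cu}\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $\tanh(\beta y)-y$ is strictly concave on $[0,1]$. Its zeros $0$ and $m_+$ are thus simple, which gives the factorization and $v'(m_+)<0$. Next,
\[
-v'(y)=2\cosh(\beta y)\big(1-\beta+\beta y\tanh(\beta y)\big).
\]
Both factors have a positive derivative on $]0,1]$ and are positive at $m_+$, which provides $m_*$.

The function $\zeta_u=1/\varphi_u(y)-1/m_+$ solves $\dot\zeta_u=-m_+\chi(\varphi_u(y))\zeta_u$, whence the first bound in \eqref{eq:flow}. For $y\le m_+/2$, the second one follows from $v(y)\ge cy$ and
\[
\varphi_u'(y)=\frac{v(\varphi_u(y))}{v(y)},\qquad \varphi_u''(y)=\frac{v(\varphi_u(y))\big(v'(\varphi_u(y))-v'(y)\big)}{v(y)^2}.
\]
For $y>m_+/2$, the first bound gives $\varphi_u'=\exp\int_0^uv'(\varphi_s)ds\le Ce^{v'(m_+)u}$. We conclude with $\varphi_u''=\varphi_u'\int_0^uv''(\varphi_s)\varphi_s'\,ds$.
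\end{proof}

We record two consequences of \eqref{eq:flow} and Taylor's formula respectively:
\begin{gather}
|\varphi_t(y)-m_+|\le Cs_n(y)^2\qquad\text{for }t\ge n,\ y\in[-1,1],\label{eq:late}\\
|\A_nf(y)-v(y)f'(y)|\le\frac Cn\operatorname*{ess\,sup}_{|z-y|\le2/n}|f''(z)|.\label{eq:taylor}
\end{gather}
For a constant $K$ chosen in the next lemma, define
\[
S_-=\inf\{t\ge0:\ m_t\le K/\sqrt n\},\qquad S_+=\inf\{t\ge0:\ m_t\ge m_+-K/\sqrt n\}.
\]

\begin{lemma}\label{lem:free}
There is $K=K(\beta)$ such that the following holds for all $x\in E_n$. First,
\begin{equation}\label{eq:hit}
\Pp_x(S_-\le2n)+\Pp_x(S_+>n)\le Cs_n(x)^2.
\end{equation}
Second, let $t\le2n$ and $F_s=F\circ\varphi_{t-s}$. For every stopping time $S\le t\wedge S_-$,
\begin{equation}\label{eq:stopped}
|\E_xF_S(m_S)-F_0(x)|\le C\|F\|_*s_n(x)^2.
\end{equation}
Finally, for $t\le2n$,
\begin{equation}\label{eq:free}
|P_tF(x)-F(\om_t)|\le C\|F\|_*s_n(x)^2,\qquad \E_x|m_t-\om_t|\le Cs_n(x).
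\end{equation}
\end{lemma}

\begin{proof}
\textbf{$\bullet$ A Lyapunov function.} Let $V(y)=[1/y-1/m_+]_+^2$ on $]0,1]$. Then $vV'=-2m_+\chi V$, $|V''|\le Cy^{-4}$ and $y^{-2}\le2V+C$. For $y\ge K/\sqrt n$, \eqref{eq:taylor} gives
\[
\A_nV\le-2cV+\frac{C}{ny^4}\le-2cV+C\Big(\frac1{K^2}+\frac1n\Big)V+\frac Cn ,
\]
with constants independent of $K\ge4$. Also, $V\ge K^2/n$ on $]0,m_+-K/\sqrt n]$. We may thus fix $K$ so that
\[
\A_nV\le-cV+\frac Cn\ \text{ on }\Big[\frac K{\sqrt n},1\Big],\qquad \A_nV\le-\frac c2V\ \text{ on }\Big[\frac K{\sqrt n},m_+-\frac K{\sqrt n}\Big].
\]
All the claims are trivial if $x\le K/\sqrt n$, so assume the contrary. By Dynkin's formula,
\begin{equation}\label{eq:occ}
\E_xV(m_{2n\wedge S_-})+c\,\E_x\int_0^{2n\wedge S_-}V(m_s)\,ds\le V(x)+C\le\frac C{x^2}.
\end{equation}
Since $V(m_{S_-})\ge cn$, this bounds $\Pp_x(S_-\le2n)$. The process $e^{cs/2}V(m_s)$ is a supermartingale up to $S_-\wedge S_+$, so $\Pp_x(S_-\wedge S_+>n)\le nV(x)e^{-cn/2}$. This proves \eqref{eq:hit}.

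\textbf{$\bullet$ Expansion along the flow.} We have $\partial_sF_s+vF_s'=0$. By \eqref{eq:flow} and \eqref{eq:taylor}, for $y\ge K/\sqrt n$,
\[
|(\partial_s+\A_n)F_s(y)|\le\frac{C\|F\|_*}n\big(V(y)+e^{-c(t-s)}\big).
\]
Dynkin's formula and \eqref{eq:occ} yield \eqref{eq:stopped}. Taking $S=t\wedge S_-$ and using \eqref{eq:hit} gives the first bound in \eqref{eq:free}. The second follows from the choice $F(y)=(y-\om_t)^2$.
\end{proof}

The second bound in \eqref{eq:free} is sharp, even for deviations on one side.

\begin{lemma}\label{lem:fluct}
For all $x\in E_n\cap\,]0,1]$, we have $\sup_t\E_x[m_t-\om_t]_+\ge cs_n(x)$.
\end{lemma}

\begin{proof}
\textbf{$\bullet$ Fluctuations at time one.} Fix $\theta>0$ and let $G_s=\exp(\theta\sqrt n\,\varphi_{1-s})$ for $s\in[0,1]$. A Taylor expansion gives, uniformly on $E_n$,
\[
\frac{(\partial_s+\A_n)G_s}{G_s}=2\theta^2\,\frac{\lambda_++\lambda_-}{n}\,(\varphi_{1-s}')^2+O_\theta(n^{-1/2}),
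\]
and the right-hand side lies in $[c\theta^2,C\theta^2]$ for large $n$. So $Z=\sqrt n(m_1-\om_1)$ satisfies $e^{c\theta^2}\le\E_xe^{\theta Z}\le e^{C\theta^2}$. By the Paley-Zygmund inequality, $\Pp_x(\theta Z\ge c\theta^2-\ln2)\ge\frac14e^{-4C\theta^2}$. Hence for every $L>0$ there is $p_L>0$ such that, for large $n$ and all $x$, $\Pp_x(Z\ge L)\ge p_L$.

\textbf{$\bullet$ Amplification by the flow.} Let $y_0=\om_1\le Cx$, and let $y_1$ be the smallest point of $E_n$ with $y_1\ge y_0+L/\sqrt n$. If $y_1>m_+/2$, then $x\ge c$ and the choice $t=1$ proves the lemma.

Otherwise, define $u$ by $\varphi_u(y_1)=m_+/2$. By \eqref{eq:flow}, $u\le C\ln n$. As $v(y)\le Cy$, the flow needs a time at least $c(y_1-y_0)/y_1$ to go from $y_0$ to $y_1$. It needs the same time to go from $\varphi_u(y_0)$ to $m_+/2$, and $v\ge c$ on $[m_+/4,m_+/2]$. Using also \eqref{eq:free}, we get
\[
\frac{m_+}2-\varphi_u(y_0)\ge\frac{c_1L}{y_1\sqrt n},\qquad \E_{y_1}\Big|m_u-\frac{m_+}2\Big|\le\frac{C_1}{y_1\sqrt n},
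\]
with $c_1,C_1$ independent of $L$. Fix $L=(1+C_1)/c_1$. By the Markov property and Lemma~\ref{lem:order},
\[
\E_x[m_{1+u}-\om_{1+u}]_+\ge p_L\,\E_{y_1}[m_u-\varphi_u(y_0)]_+\ge\frac{p_L}{y_1\sqrt n}.
\]
Since $y_1\le C(x+n^{-1/2})$, the lemma follows.
\end{proof}

\subsection{Estimates on the eigen-elements}

The chain $m$ is reversible for the probability measure $\mu(y)\propto\binom n{n(1+y)/2}e^{\beta ny^2/2}$. Set $\Gamma=e^{-nI(m_+)}$, which is exponentially large. The critical points $0,m_\pm$ of $I$ are non-degenerate, so Stirling's formula and Laplace's method give
\begin{equation}\label{eq:stirling}
\mu(y)\asymp\frac{e^{-nI(y)}}{\Gamma\sqrt{1+n(1-y^2)}},\qquad y\in E_n.
\end{equation}
By the Perron-Frobenius theorem, there are $b>0$ and a positive function $h$ on $E_n^\eps$ with $M_th=e^{-bt}h$ and $\max h=1$. Moreover, $\nu_t$ converges to $h\mu/\mu(h)$ as $t\to\infty$. We set $h=0$ outside $E_n^\eps$. The next lemma is a scale function computation, in the spirit of \cite{CCM16}.

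\begin{lemma}\label{lem:eigen}
Assume $\eps\le m_-$. Then $h$ is increasing on $E_n^\eps$, $b\le C/n$, $h\ge c$ on $[0,1]$, and
\[
c\min(1,q_n(\eps))\le\mu(h\1_{y<0})\le C\Big(q_n(\eps)+\frac1n\Big).
\]
\end{lemma}

\begin{proof}
\textbf{$\bullet$ Resistances.} For $y\in E_n^\eps$, set
\[
r(y)=\frac1{\mu(y)\lambda_-(y)}=\frac1{\mu(y^-)\lambda_+(y^-)},\qquad R(y)=\sum_{\eps<z\le y}r(z).
\]
Note that $r(y^+)/r(y)=\lambda_-(y)/\lambda_+(y)=e^{2I'(y)}$. Let $\ell$ be the first point of $E_n$ greater than $m_-$, let $o$ be the first non-negative one, and let $w$ be the last one not exceeding $m_+$. On $[m_-,m_+]$ we have $r(y)\asymp\Gamma n^{-1/2}e^{nI(y)}$, and $I$ is maximal at $0$. Hence
\begin{equation}\label{eq:R1}
R(o)\asymp R(w)\asymp R(\ell)+\Gamma.
\end{equation}
By \eqref{eq:stirling}, $r(\eps^+)\asymp q_n(\eps)\Gamma$. Fix $\delta>0$ with $m_--\delta>-1$ and $I(m_--\delta)<0$. The sequence $r$ decreases geometrically to the left of $m_--\delta$, and $r\le Ce^{-cn}\Gamma$ on $[m_--\delta,\ell]$. Therefore
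\begin{equation}\label{eq:R2}
c\,q_n(\eps)\Gamma\le R(\ell)\le C\big(q_n(\eps)+e^{-cn}\big)\Gamma.
\end{equation}

\textbf{$\bullet$ The eigenvector.} Multiply $\A_nh=-bh$ by $\mu$ and sum over $[y,1]$. This gives
\begin{equation}\label{eq:flux}
h(y)-h(y^-)=b\,r(y)\,\mu(h\1_{[y,1]}).
\end{equation}
Thus $h$ is increasing, and since $\mu([0,1])\ge1/2$, we have $\mu(h\1_{[0,1]})\ge\mu(h)/2$. Summing \eqref{eq:flux},
\begin{equation}\label{eq:hR}
h(y)\le b\mu(h)R(y)\ \text{ for all }y,\qquad h(y)\ge\tfrac12b\mu(h)R(y)\ \text{ for }y\le o.
\end{equation}
As $\mu(h)\ge h(o)/2$, this gives $b\le4/R(o)\le C/\Gamma$. With \eqref{eq:R1}, it also gives $h(w)\le Ch(o)$.

The sequence $r$ is non-decreasing on $[m_+,1]$. For $y>m_+$, \eqref{eq:flux} thus yields $h(y)-h(y^-)\le b\sum_{z\ge y}1/\lambda_-(z)\le Cb$. Hence $1-h(w)\le Cnb\le1/2$, and $h(o)\ge c$.

\textbf{$\bullet$ The negative well.} By \eqref{eq:R1} and \eqref{eq:hR},
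\[
\mu(h\1_{y<0})\asymp\frac{\Sigma}{R(\ell)+\Gamma},\qquad\text{where }\ \Sigma=\sum_{\eps<y<0}\mu(y)R(y).
\]
Since $\mu([\ell,0[)\ge c$, we have $\Sigma\ge cR(\ell)$. On $[\ell,0[$, $r$ is non-decreasing, so $R(y)\le R(\ell)+nr(y)$, and $n\mu(y)r(y)\le C$. Hence $\Sigma\le R(\ell)+Cn$. We conclude with \eqref{eq:R2}.
\end{proof}

\section{One-sided bounds}\label{sec:one}

\subsection{Upper deviations for levels away from $m_+$}

\begin{proposition}\label{prop:up}
Let $\eps_0\in\,]0,m_+[$ and $\eps\le\eps_0$. For all $x\in E_n^\eps$, $t\ge0$ and non-decreasing $F$,
\[
\nu_t(F)\le F(\om_t)+C\|F\|_*s_n(x)^2.
\]
\end{proposition}

\begin{proof}
For $t>n$, \eqref{eq:order} gives $\nu_t(F)\le\nu_n^{1,\eps}(F)$. By \eqref{eq:late}, it is thus enough to treat $t\le n$. We may assume that $\|F\|_*=1$, and that $x\sqrt n$ exceeds a large constant, since the claim is otherwise trivial.

\textbf{$\bullet$ Raising the level and the initial condition.} Let $a$ be the largest point of $E_n$ with $a\le\min(x,\eps_0)$. Then $a\ge\eps$, $a\asymp x$ and $a>K/\sqrt n$. Let $\eps_1=(\eps_0+m_+)/2$, so that $v\ge ca$ on $[a,\eps_1]$. Set $\psi(y)=e^{-\theta n(y-a)}$ with $\theta=\theta_0a$. Then
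\[
\A_n\psi=\big(\lambda_+(e^{-2\theta}-1)+\lambda_-(e^{2\theta}-1)\big)\psi\le n(-\theta v+C\theta^2)\psi .
\]
For a small enough constant $\theta_0$, we get $\A_n\psi\le-\kappa\psi$ on $[a,\eps_1]$, with $\kappa=cna^2$. On $[\eps_1,1]$, we have $\psi\le e^{-c\sqrt n}$.

Let $x'$ be the smallest point of $E_n$ with $x'\ge\max(x,a+1/(\theta n))$. Then $x'-x\le C/(nx)$. By \eqref{eq:order}, $\nu_t(F)\le\nu_t^{x',a}(F)$. In the rest of the proof, $\tau$ is the hitting time of $a$.

\textbf{$\bullet$ The death time.} For $s\le n$ and $y>a$, we have $(\partial_s+\A_n)\big((1+\kappa s)\psi\big)\le Cn^3e^{-c\sqrt n}$. By Dynkin's formula,
\[
\E_{x'}\big((1+\kappa\tau)\1_{\tau\le n}\big)\le\psi(x')+\frac1n .
\]
Now $\psi(x')\le e^{-1}$ and $(x'-a)\psi(x')\le1/(\theta n)$. It follows that
\begin{equation}\label{eq:death}
\Pp_{x'}(\tau>t)\ge\frac12,\qquad \E_{x'}\Big(\Big(\frac{x'-a}a+\tau\Big)\1_{\tau\le t}\Big)\le\frac C{nx^2}.
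\end{equation}

\textbf{$\bullet$ Conclusion.} Apply \eqref{eq:stopped} with $S=t\wedge\tau$, which is at most $S_-$. We obtain
\[
\E_{x'}\big((F(m_t)-F_0(x'))\1_{\tau>t}\big)\le\frac C{nx^2}+\E_{x'}\big((F_0(x')-F_\tau(a))\1_{\tau\le t}\big).
\]
By \eqref{eq:flow}, $F_0(x')-F_0(a)\le C(x'-a)/a$. Since $v$ is bounded, $F_0(a)-F_\tau(a)\le C\tau$. Thus \eqref{eq:death} gives $\nu_t^{x',a}(F)\le F_0(x')+C/(nx^2)$. Finally, $F_0(x')\le F(\om_t)+C(x'-x)/x$ by \eqref{eq:flow}.
\end{proof}

\subsection{Upper deviations for levels near $m_+$}

\begin{proposition}\label{prop:near}
There is $\delta_0>0$ such that, for $m_*\le\eps\le m_++\delta_0$, $x\in E_n^\eps$ and $t\ge0$,
\[
\nu_t([y-\om_t]_+)\le C\big(n^{-1/2}+[\eps-m_+]_+\big).
\]
\end{proposition}

\begin{proof}
Write $\delta=[\eps-m_+]_+$ and $\theta=n^{-1/2}+[I'(\eps)]_+\le n^{-1/2}+C\delta$. Define $\phi(y)=e^{\theta n(y-\eps)}-1$, which vanishes at $\eps$.

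\textbf{$\bullet$ A monotone potential.} On $E_n^\eps$,
\[
J(y):=\frac{\A_n\phi(y)}{\phi(y)}=\frac{n(e^{2\theta}-1)}2\,\frac{A(y)}{1-e^{-\theta n(y-\eps)}},
\]
where
\[
A(y)=\frac2n\big(\lambda_+(y)-e^{-2\theta}\lambda_-(y)\big)=v(y)+(1-e^{-2\theta})(1+y)e^{-\beta y}.
\]
By Lemma~\ref{lem:flow}, $A$ is decreasing and concave on $[m_*,1]$ if $\delta_0$ is small and $n$ is large. Also $A(\eps)\ge0$, because $\lambda_-/\lambda_+=e^{2I'}$.

We claim that $J$ is non-increasing. This is clear on the interval where $A\ge0$. Where $A\le0$, $J$ is a positive constant times the product of $A(y)/(y-\eps)$ and $(y-\eps)/(1-e^{-\theta n(y-\eps)})$. The first factor is non-positive, and it is non-increasing by concavity. The second is positive and increasing. The claim follows.

\textbf{$\bullet$ The transformed law.} Set $\tilde\nu_t(f)=\nu_t(\phi f)/\nu_t(\phi)$. Let $\tilde\A$ be the generator on $E_n^\eps$ with rates $\tilde\lambda_\pm(y)=\lambda_\pm(y)\phi(y^\pm)/\phi(y)$, so that $\A_n(\phi f)=\phi(\tilde\A f+Jf)$. If $f_t$ is $\mathcal C^1$ in time and non-decreasing in space, then
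\begin{equation}\label{eq:cov}
\frac d{dt}\tilde\nu_t(f_t)=\tilde\nu_t(\partial_tf_t+\tilde\A f_t)+\operatorname{Cov}_{\tilde\nu_t}(f_t,J)\le\tilde\nu_t(\partial_tf_t+\tilde\A f_t),
\end{equation}
by Chebyshev's inequality for monotone functions. The same inequality gives $\nu_t(f_t)\le\tilde\nu_t(f_t)$. Using $1/(1-e^{-u})\le1+1/u$, we find
\[
\Big|\frac{\phi(y^\pm)}{\phi(y)}-1\Big|\le C\Big(\theta+\frac1{n(y-\eps)}\Big)\le C .
\]

Take $f_t(y)=[y-\xi_t]_+^2$ with $\xi_t=\om_t+\delta$. Since $\om_t\ge\min(x,m_+)$, we have $\om_t\ge m_*$ and $\xi_t\ge\eps$. In particular $[y-\xi_t]_+\le y-\eps$, and $v(y)-v(\om_t)\le-c(y-\xi_t)$ for $y\ge\xi_t$. Therefore
\[
\partial_tf_t+\tilde\A f_t\le2[y-\xi_t]_+\Big(v(y)-v(\om_t)+C\theta+\frac C{n(y-\eps)}\Big)+\frac Cn\le-cf_t+C\theta^2 .
\]
As $f_0(x)=0$, \eqref{eq:cov} yields $\nu_t(f_t)\le C\theta^2$ for all $t$. The Cauchy-Schwarz inequality concludes the proof.
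\end{proof}

\subsection{Lower deviations}

\begin{lemma}\label{lem:qsd}
Assume $\eps\le m_-$, $x>0$ and $t\ge n$. For every non-negative non-increasing $f$,
\[
\nu_t(f)\le C\mu(hf)+C\|f\|_\infty s_n(x)^2.
\]
\end{lemma}

\begin{proof}
The ratio $M_sf(y)/M_sh(y)$ is the mean of the non-increasing function $f/h$ under the normalized measure $h\cdot\delta_yM_s$. By Lemma~\ref{lem:order}, it is non-increasing in $y$, and hence so is $M_sf/h$.

Let $z=m_+-K/\sqrt n$. By \eqref{eq:stirling} and Lemma~\ref{lem:eigen}, $\mu(h^2\1_{[0,z]})\ge c$. Averaging $M_sf/h$ against $h^2\mu$ on $[0,z]$ and using reversibility, we get for all $y\ge z$
\[
M_sf(y)\le\frac{M_sf(y)}{h(y)}\le\frac{\mu(hM_sf)}{\mu(h^2\1_{[0,z]})}\le Ce^{-bs}\mu(hf).
\]
In particular $M_s\1(y)\le Ce^{-bs}$ for $y\ge z$. This extends to all $y$, because $M_s\1$ is non-decreasing: the chain must visit every lower site before dying.

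Apply the strong Markov property at time $S_+\wedge n$. With \eqref{eq:hit},
\[
M_tf(x)\le Ce^{-b(t-n)}\big(\mu(hf)+\|f\|_\infty s_n(x)^2\big).
\]
It remains to divide by $M_t\1(x)\ge M_th(x)\ge ce^{-bt}$ and to recall that $bn\le C$.
\end{proof}

\begin{proposition}\label{prop:low}
For all $\eps\in[-1,1[$, $x\in E_n^\eps$, $t\ge0$ and non-decreasing $F$,
\begin{align}
\nu_t([\om_t-y]_+)&\le C\big(s_n(x)+q_n(\eps)\big),\label{eq:low1}\\
\nu_t(F)&\ge F(\om_t)-C\|F\|_*\big(s_n(x)^2+q_n(\eps)\big).\label{eq:low2}
\end{align}
\end{proposition}

\begin{proof}
We may assume $x>0$. For $t\le2n$, both bounds follow from $\delta_xP_t\preceq\nu_t$ and \eqref{eq:free}. Let $t>2n$. By \eqref{eq:late}, we may replace $\om_t$ by $m_+$. We may also assume $\eps\le m_-$. Indeed, by \eqref{eq:order}, a higher level can be replaced by the last point of $E_n$ not exceeding $m_-$, for which $q_n\le C/n$.

For $f(y)=[m_+-y]_+$, Lemma~\ref{lem:eigen} and \eqref{eq:stirling} give
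\[
\mu(hf)\le2\mu(h\1_{y<0})+\mu(f\1_{y\ge0})\le C\big(q_n(\eps)+n^{-1/2}\big).
\]
Lemma~\ref{lem:qsd} then proves \eqref{eq:low1}.

Next, by \eqref{eq:order}, \eqref{eq:free} and \eqref{eq:late},
\[
\nu_t(F)\ge\nu_{t-n}(P_nF)\ge F(m_+)-C\|F\|_*\,\nu_{t-n}(s_n^2).
\]
The function $s_n^2$ is non-increasing, and $\mu(hs_n^2)\le\mu(h\1_{y<0})+\mu(s_n^2\1_{y\ge0})\le C(q_n(\eps)+1/n)$. A second use of Lemma~\ref{lem:qsd} proves \eqref{eq:low2}.
\end{proof}

\section{Propagation of chaos}\label{sec:poc}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{$\bullet$ Upper bound.} We have
\[
\W_1(\nu_t,\delta_{\om_t})=\nu_t([\om_t-y]_+)+\nu_t([y-\om_t]_+)\le2.
\]
The first term is bounded by \eqref{eq:low1}. For the second one, there are three cases. If $\eps\le m_*$, apply Proposition~\ref{prop:up} with $\eps_0=m_*$ and $F(y)=[y-\om_t]_+^2$, and then the Cauchy-Schwarz inequality. If $m_*<\eps\le m_++\delta_0$, apply Proposition~\ref{prop:near}. If $\eps>m_++\delta_0$, the trivial bound suffices.

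\textbf{$\bullet$ Lower bound.} If $x\le0$, then $\om_t\le0$ for all $t$. On the other hand, $\delta_xP_t\preceq\nu_t$ and $\delta_xP_t\to\mu$, with $\mu([m_+/2,1])\ge c$. The supremum is thus at least $c$.

Let $x>0$. From $\delta_xP_t\preceq\nu_t$ and Lemma~\ref{lem:fluct}, the supremum is at least $cs_n(x)$. Since $\om_t\to m_+$ and $\nu_t$ is supported on $]\eps,1]$, it is at least $[\eps-m_+]_+$. Finally, if $\eps\le m_-$, Lemma~\ref{lem:eigen} gives
\begin{equation}\label{eq:neg}
\lim_{t\to\infty}\nu_t([-1,0[)=\frac{\mu(h\1_{y<0})}{\mu(h)}\ge c\min(1,q_n(\eps)),
\end{equation}
so the supremum is at least $cm_+\min(1,q_n(\eps))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
\textbf{$\bullet$ Weak error.} Write $e_t=\sup_{\|F\|_*\le1}|\nu_t(F)-F(\om_t)|\le2$. If $\|F\|_*\le1$, then $F$ is the difference of the non-decreasing functions $F(y)+y$ and $y$. The upper bound in \eqref{eq:weak} thus follows from Proposition~\ref{prop:up} and \eqref{eq:low2}.

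For the lower bound, $6e_t\ge\nu_t((y-\om_t)^2)\ge\W_1(\nu_t,\delta_{\om_t})^2$, which gives $\sup_te_t\ge cs_n(x)^2$ by Theorem~\ref{thm:main}. For $x>0$ and $\eps\le m_-$, the first of these inequalities and \eqref{eq:neg} give $\sup_te_t\ge c\min(1,q_n(\eps))$.

\textbf{$\bullet$ From the magnetization to the spins.} We may assume $x>0$. Drawing $k$ balls with or without replacement, from an urn of $n$ balls of two colors, gives laws at $\ell^1$ distance at most $4k/n$ \cite[Theorem 4]{DF80}. Hence
\[
d_{TV}\Big(\nu^{n,k}_t,\int\mathrm B_y^{\otimes k}\,\nu_t(dy)\Big)\le\frac{4k}n .
\]
This settles the case $t=0$. For $t>0$, put $a=\om_t\in\,]0,1[$. The density of $\mathrm B_y^{\otimes k}$ with respect to $\mathrm B_a^{\otimes k}$ is $\prod_{i\le k}(1+u\xi_i)$, where $u=(y-a)/\sqrt{1-a^2}$ and the $\xi_i$ are the centered and normalized spins. We claim that
\[
\Big\|\prod_{i\le k}(1+u\xi_i)-1-u\sum_{i\le k}\xi_i\Big\|_{L^1(\mathrm B_a^{\otimes k})}\le3ku^2.
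\]
Indeed, if $ku^2\le1$, the squared $L^2$ norm is $(1+u^2)^k-1-ku^2\le(ku^2)^2$. Otherwise the $L^1$ norm is at most $2+\sqrt k|u|\le 3ku^2$. Integrating against $\nu_t$,
\begin{equation}\label{eq:tv}
d_{TV}\big(\nu^{n,k}_t,\mathrm B_{\om_t}^{\otimes k}\big)\le\frac{4k}n+\sqrt k\,|\nu_t(u)|+3k\,\nu_t(u^2)\le\frac{4k}n+\frac{Ck\,e_t}{1-\om_t}.
\end{equation}
If $t\ge1$ or $x\le m_+$, then $1-\om_t\ge c$, and \eqref{eq:spins} follows from \eqref{eq:weak}.

\textbf{$\bullet$ Short times.} Let $t\le1$ and $x>m_+$. Then $1-\om_t\ge1-\varphi_t(1)\ge ct$, so by \eqref{eq:tv} it suffices to prove $e_t\le Ct/n$. For $s\le1$, the first two derivatives of $\varphi_s$ are bounded on $[-1,1]$. Thus \eqref{eq:taylor} and Dynkin's formula give $|P_tF(x)-F(\om_t)|\le C\|F\|_*t/n$.

Moreover, $G(y)=[m_+-y]_+^2$ satisfies $\A_nG\le C/n$ on $[0,1]$, $G(x)=0$, and $G\ge c$ on $[-1,\eps_0]$. Stopping when $m$ enters $[-1,\eps_0]$ yields $\Pp_x(\tau\le t)\le Ct/n$. The conditioning therefore changes the expectation by at most $C\|F\|_*t/n$.
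\end{proof}

\section{Proof of Theorem~\ref{thm:diff}}\label{sec:diff}

In this section the constants depend on the data of Theorem~\ref{thm:diff}, but not on $n$. We write $\pi_t=\pi^n_t$, $\tau=\tau_n$, and $\Pp_{\mathbf x}$ for the law of \eqref{eq:sde} started at $\mathbf x\in(\R^d)^n$. The set $\mathcal K_M=\{\rho:\int|y|^4d\rho\le M\}$ is compact for $\W_2$. We begin with finite time estimates, which follow from the usual synchronous coupling \cite{Szn91}.

\begin{lemma}\label{lem:diff}
We have $\W_2(\Phi_t\rho,\Phi_t\rho')\le e^{Ct}\W_2(\rho,\rho')$, and there are $M_0>0$ and $\gamma\in\,]0,1]$ such that:
\begin{enumerate}
\item[(a)] $\Pp_{\mathbf x}(\pi_1\notin\mathcal K_{M_0})\le C/n$ for every $\mathbf x$;
\item[(b)] $\E_{\mathbf x}\W_2(\pi_t,\Phi_t\pi_0)\le Ce^{Ct}n^{-\gamma}$ for all $t\ge0$, whenever $\pi_0\in\mathcal K_M$;
\item[(c)] for every $T$, $\sup_{t\le T}\W_2(\pi_t,\Phi_t\pi_0)\to0$ in probability, uniformly over $\pi_0\in\mathcal K_M$.
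\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from synchronous coupling and Gr\"onwall's lemma, since $\nabla^2U$ is bounded from below and $\nabla W$ is Lipschitz.

\textbf{$\bullet$ Moments.} Let $w^i=\sqrt{2\sigma}B^i$ and $Q_t=\frac1n\sum_i|X^i_t-w^i_t|^4$. The growth conditions and the inequalities of Young and Jensen give, for $t\le1$,
\[
\dot Q_t\le-cQ_t^{(p+3)/4}+C(1+\Xi),\qquad \Xi=\frac1n\sum_i\sup_{s\le1}|w^i_s|^{p+3}.
\]
With probability at least $1-C/n$, we have $\Xi\le\E\Xi+1$. On this event $Q_1\le C$ whatever $Q_0$, because $(p+3)/4>1$. This proves (a). Likewise, by It\^o's formula, the fourth moment of $\Phi_t\rho$ is bounded uniformly over $t\ge0$ and $\rho\in\mathcal K_M$.

\textbf{$\bullet$ Coupling.} Let $\rho\in\mathcal K_M$, and let $Z^1,\dots,Z^n$ be independent McKean-Vlasov processes with initial law $\rho$. Write $\omega_t=\W_2(\frac1n\sum_i\delta_{Z^i_t},\Phi_t\rho)$. Match the points $x^i$ optimally with the points $Z^j_0$, and drive each $X^i$ by the Brownian motion of its partner. The matching is independent of the Brownian motions, so $X$ has law $\Pp_{\mathbf x}$. By Gr\"onwall's lemma,
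\begin{equation}\label{eq:coupl}
\W_2(\pi_t,\Phi_t\rho)\le\omega_t+Ce^{Ct}\Big(\W_2(\pi_0,\rho)+\omega_0+\int_0^t\omega_s\,ds\Big).
\end{equation}
By \cite[Theorem 1]{FG15}, a bound on the fourth moment implies $\E\omega_t\le Cn^{-\gamma}$ for some $\gamma=\gamma(d)>0$. Taking $\rho=\pi_0$ proves (b).

For fixed $\rho$, we have $\E\sup_{t\le T}|Z^1_t|^2<\infty$. The law of large numbers for $\W_2$ on path space thus gives $\sup_{t\le T}\omega_t\to0$ in probability. By \eqref{eq:coupl} and the continuity of $\Phi$, the convergence in (c) holds along any sequence of initial conditions with $\pi^n_0\to\rho$. It is uniform since $\mathcal K_M$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
By \eqref{eq:stab}, $D$ is bounded, so we may assume $n$ large. We may also assume that $M\ge M_0$ and that $D$ contains the ball $B(\rho_*,2\eta)$. Let $\mathcal G$ be the set of $\rho\in\mathcal K_M$ whose orbit stays at distance at least $\eta$ from $D^c$. For $\rho\in D$,
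\[
\W_2(\Phi_t\rho,\rho_*)\le\min\big(e^{Ct}\W_2(\rho,\rho_*),\,C_0e^{-\lambda t}\big).
\]
Hence $\mathcal K_M\cap B(\rho_*,\eta')\subset\mathcal G$ for some $\eta'>0$.

\textbf{$\bullet$ Surviving trajectories approach $\rho_*$.} On $\{\tau>1\}$ we have $\pi_1\in D$. Apply the Markov property at time $1$, then (a), (b) and \eqref{eq:stab}. For all $L\ge1$ and all $\mathbf x$,
\begin{equation}\label{eq:attr}
\E_{\mathbf x}\big(\W_2(\pi_L,\rho_*)\1_{\tau>L}\big)\le C\big(e^{CL}n^{-\gamma}+e^{-\lambda L}\big).
\end{equation}

\textbf{$\bullet$ Conditional survival.} Fix $T\ge\max(1,2\ln4/\lambda)$ large enough, and then take $n$ large. By \eqref{eq:attr}, Markov's inequality and (a) for the first bound below, and by (c) for the second,
\[
\Pp_{\mathbf x}(\tau>T,\ \pi_T\notin\mathcal G)\le\frac18\ \text{ for all }\mathbf x,\qquad \Pp_{\mathbf x}(\tau>T)\ge\frac78\ \text{ if }\pi_0\in\mathcal G .
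\]
Start from $\pi_0\in\mathcal G$ and set $p_j=\Pp(\pi_{jT}\notin\mathcal G\mid\tau>jT)$, so that $p_0=0$. If $p_j\le1/2$, then
\[
\Pp\big(\tau>(j+1)T\mid\tau>jT\big)\ge\frac78(1-p_j)\ge\frac14,\qquad\text{and so}\qquad p_{j+1}\le\frac{1/8}{1/4}=\frac12 .
\]
By induction, these bounds hold for all $j$. Consequently, for all $0\le s\le t$,
\begin{equation}\label{eq:surv}
\Pp(\tau>t\mid\tau>s)\ge4^{-(t-s)/T-2}\ge\frac1{16}e^{-\lambda(t-s)/2}.
\end{equation}

\textbf{$\bullet$ Conclusion.} Let $L\ge1$. For $t\le L$, combine (b) with \eqref{eq:surv} for $s=0$. For $t>L$, apply the Markov property at time $s=t-L$ and combine \eqref{eq:attr}, \eqref{eq:surv} and $\W_2(\Phi_t\pi_0,\rho_*)\le C_0e^{-\lambda L}$. In both cases,
\[
\E\big(\W_2(\pi_t,\Phi_t\pi_0)\mid\tau>t\big)\le Ce^{\lambda L/2}\big(e^{CL}n^{-\gamma}+e^{-\lambda L}\big).
\]
Choosing $L=\gamma\ln n/(C+\lambda)$ proves the theorem.
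\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ban26} S. Banerjee. Metastability and sharp propagation-of-chaos thresholds for mean-field interacting diffusions on the circle. arXiv:2610.08755, 2026.
\bibitem{BBL25} A. D. Barbour, G. Brightwell and M. Luczak. Convergence to equilibrium for density dependent Markov jump processes. arXiv:2505.12926, 2025.
\bibitem{BG16} A. Bianchi and A. Gaudilli\`ere. Metastable states, quasi-stationary distributions and soft measures. \emph{Stochastic Process. Appl.}, 126, 2016.
\bibitem{CC26} S. Chan-ashing and Q. Cormier. Metastable confinement of particle systems near linearly stable McKean-Vlasov equilibria. arXiv:2610.13655, 2026.
\bibitem{CCM16} J.-R. Chazottes, P. Collet and S. M\'el\'eard. Sharp asymptotics for the quasi-stationary distribution of birth-and-death processes. \emph{Probab. Theory Related Fields}, 164, 2016.
\bibitem{DT25} F. Delarue and A. Tse. Uniform in time weak propagation of chaos on the torus. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 61, 2025.
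\bibitem{DF80} P. Diaconis and D. Freedman. Finite exchangeable sequences. \emph{Ann. Probab.}, 8, 1980.
\bibitem{Ehm91} W. Ehm. Binomial approximation to the Poisson binomial distribution. \emph{Statist. Probab. Lett.}, 11, 1991.
\bibitem{FS14} M. Faure and S. J. Schreiber. Quasi-stationary distributions for randomly perturbed dynamical systems. \emph{Ann. Appl. Probab.}, 24, 2014.
\bibitem{FG15} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields}, 162, 2015.
\bibitem{HYZ26} T. Hou, K. Yan and D. Zhou. Quasi-stationary distributions and sharp metastable asymptotics for birth-death processes with a strong Allee effect. arXiv:2609.31807, 2026.
\bibitem{JLB25} L. Journel and P. Le Bris. On uniform in time propagation of chaos in metastable cases: the Curie-Weiss model. arXiv:2502.06429, 2025.
\bibitem{KM59} S. Karlin and J. McGregor. Coincidence properties of birth and death processes. \emph{Pacific J. Math.}, 9, 1959.
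\bibitem{Lac23} D. Lacker. Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions. \emph{Probab. Math. Phys.}, 4, 2023.
\bibitem{LPN19} D. Le Peutrec and B. Nectoux. Repartition of the quasi-stationary distribution and first exit point density for a double-well potential. arXiv:1902.06304, 2019.
\bibitem{Mon25} P. Monmarch\'e. Long-time propagation of chaos and exit times for metastable mean-field particle systems. arXiv:2503.00157, 2025.
\bibitem{MR24} P. Monmarch\'e and J. Reygner. Local convergence rates for Wasserstein gradient flows and McKean-Vlasov equations with multiple stationary solutions. arXiv:2404.15725, 2024.
\bibitem{Szn91} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464. Springer, 1991.
\end{thebibliography}

\end{document}
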